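# Structures on 8-manifolds from signatures of 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čadek, Crabb and Vanžura gave cohomological criteria for an 8-plane bundle over a closed spin$^c$ 8-manifold to admit a complex, quaternionic, adjoint $U(3)$ or $\mathrm{Spin}^c(4)$ structure. We prove these criteria in the same generality, without index theory and without twisted or equivariant $K$-theory. The congruences come from the signatures of two 4-dimensional zero sets. The secondary obstruction in the quaternionic case vanishes because $H_4(\mathbb{RP}^\infty;\mathbb Z)=0$.

## 1. The theorem

Let $M$ be a closed, connected, oriented, smooth 8-manifold, and let $c$ be an integral lift of $w_2(M)$. Put $p=p_1(M)$. Cohomology is integral unless indicated, and a bar denotes reduction mod 2. We identify $H^8(M)$ with $\mathbb Z$.

For $l\in H^2(M)$, let $\lambda$ be the complex line bundle with $c_1=l$. Let $q$ be the spin characteristic class with $2q=p_1$. For an oriented bundle $\xi$ with $w_2(\xi)=\bar l$, put $q(\xi;l)=q(\xi-\lambda)$. For $a,u\in H^4(M)$ and $v\in H^6(M)$, define

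$$I(l,u,v)=\tfrac14\Big(u\big(p+2u-l^2-3(c+l)^2\big)+(4l+6c)v\Big),$$

$$R(a)=\tfrac14\,a(p+2a-l^2),\qquad Da=\mathrm{Sq}^2\bar a+\bar l\,\bar a .$$

An oriented Euclidean 3-plane bundle $\alpha$ defines a bundle of quaternion algebras $\mathbb H_\alpha=\mathbb R\oplus\alpha$. An *$\mathbb H_\alpha$-structure* on a vector bundle is a right module structure over it. For $\alpha=\mathbb R\oplus\lambda$ we write $\mathbb H_\lambda$, and embed $\mathbb C$ so that $\mathbb H_\lambda=\mathbb C\oplus\lambda$ as a right $\mathbb C$-module. Thus $\mathbb H_\lambda$-bundles have Chern classes. Structures on oriented bundles, and isomorphisms between them, must respect the orientations.

**Theorem.** *Let $\xi$ be an oriented 8-plane bundle over $M$, with characteristic classes $w_i$, $p_2$ and $e$.*

**(A)** *Suppose $w_2=\bar l$, and put $q=q(\xi;l)$. Then $\xi$ has a complex structure with $c_1=l$ and $c_3=v$ if and only if*

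$$\bar v=w_6,\qquad p_2-q^2=2(e-lv),\qquad e\equiv I(l,-q,v)\pmod 2 .$$

**(B)** *Suppose $w_2=0$, and put $q=q(\xi)$. Then $\xi\cong\mathfrak{su}(E)$ for a complex 3-plane bundle $E$ with Chern classes $l,u,v$ if and only if*

$$q=l^2-3u,\quad w_6=\bar v+\bar l\bar u,\quad p_2=q^2,\quad e=0,\quad I(l,u,v)\equiv0\pmod 6 .$$

*In the remaining parts, assume $\bar l=w_2(M)$.*

**(C)** *An $\mathbb H_\lambda$-bundle of quaternionic rank 2 with $c_2=l^2+a$ and $c_4=n$ exists if and only if*

$$Da=0,\qquad n\equiv R(a)\pmod{12}.$$

*An $\mathbb H_\lambda$-line bundle with $c_2=b$ exists if and only if $Db=0$ and $R(b)\equiv0\pmod{12}$.*

**(D)** *An oriented 3-plane bundle $\alpha$ with $w_2(\alpha)=\bar l$ and $q(\alpha;l)=2u$ exists if and only if $Du=0$ and $R(-u)\equiv0\pmod{12}$. For any such $\alpha$, the bundle $\xi$ has an $\mathbb H_\alpha$-structure if and only if $w_2=0$ and, with $q=q(\xi)$,*

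$$w_6=\bar l(w_4+\bar l^2),\qquad p_2=q^2+2e,\qquad e\equiv R(l^2-q+3u)\pmod 4 .$$

*Taking $\alpha=\mathbb R\oplus\lambda$ and $u=0$ gives the criterion for an $\mathbb H_\lambda$-structure.*

**(E)** *Suppose $w_2=\bar l$. Then $\xi$ reduces to $\mathrm{Spin}^c(4)$ with characteristic class $l$ if and only if $w_6=0$, $e=0$, and there are $u_\pm\in H^4(M)$ with*

$$q(\xi;l)=-u_+-u_-,\qquad p_2=(u_+-u_-)^2,\qquad Du_+=0,$$

$$R(u_+)\equiv0\pmod{12},\qquad R(u_-)\equiv0\pmod4 .$$

*In each part, the conditions other than the congruences imply that the values of $I$ and $R$ involved are integers.*

These are Propositions 4.1, 6.2, 8.2, 10.1, 10.4 and 9.2 of [CCV], in the arXiv numbering. They include all the main results named in its introduction. Section 8 matches the formulas. We do not discuss the supplementary results of [CCV], such as those on 2-fields and 3-fields.

## 2. Earlier proofs and what is new

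Heaps [He] found the criterion for almost complex 8-manifolds. Čadek and Vanžura [CV1–3] treated quaternionic structures and 4-fields over spin manifolds, using triality, Postnikov towers and higher cohomology operations. Part (B) is due to Crabb and answers a question of Hitchin and Witt.

The simplest proof of the whole theorem known to me is that of [CCV]. Besides elementary obstruction theory, it uses three tools:

1. The spin$^c$ index on $M$, computed from $e^{c/2}\hat A(M)\,\mathrm{ch}$.
2. Twisted quaternionic $K$-theory, its identification with the $KO$-theory of a Thom space (developed in [CCV2]), and a Gysin map.
3. A $KO$-theoretic Hopf theorem on hypersurfaces of $M$, with a $\mathbb Z/2$-equivariant refinement following an idea of Dupont. This proves their fundamental Lemma 7.1, the vanishing of a secondary obstruction in $H^7(M;\mathbb F_2)$.

Yang's later classification of complex bundles over $M$ [Y] also uses the first tool. Mandal [Ma] treats complex structures over connected sums of quaternionic projective planes by computing $K$ and $KO$.

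The theorem is not new. The contribution here is a proof that removes all three tools.

- The first two are replaced by computing $p_1$ of the zero set of a section, once on $M\times\mathbb{CP}^2$ and once on an $S^4$-bundle over $M$. Each computation is one product of polynomials. The moduli 6 and 12 come from the classical signature congruences in dimension four.
- The third is replaced by naturality with respect to maps to $\mathbb{RP}^\infty$ (Lemma 4), followed by gluing a line bundle from two pieces.
- The additional index computations that remove the prime 3 from (A), (D) and (E) are replaced by one observation: $p_2$ is divisible by 6 on $S^8$.

I retain the overall plan of [CCV], which is to construct a model bundle and compare it with $\xi$. I also retain their use of Morita equivalence and their short argument realizing $c_1,c_2,c_3$, which is proved again below. Obtaining divisibility from signatures of submanifolds goes back to Hirzebruch's virtual indices [Hi]. The gluing is a twisted Pontryagin–Thom construction. No result of [CCV] is assumed.

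## 3. Standard facts

We use transversality, basic obstruction theory and characteristic classes [MS], and the following facts.

**(F1) Homotopy groups** [B1, B2].

- For $1\le k\le4$, we have $\pi_{2k-1}BU(4)=0$, and $c_k$ maps $\pi_{2k}BU(4)$ isomorphically onto $(k-1)!\,\mathbb Z$.
- $\pi_7BSp(2)=0$.
- The map $q:B\mathrm{Spin}\to K(\mathbb Z,4)$ is an isomorphism on $\pi_i$ for $i\le7$.
- An oriented 8-plane bundle over $S^8$ with $p_2=e=0$ is trivial. Indeed, $p_2$ detects $\pi_8BSO=\mathbb Z$, and the stably trivial bundles are the multiples of $TS^8$, which has Euler number 2.

**(F2) The class $q$.** It is additive, reduces to $w_4$, and equals $-c_2$ on $SU$-bundles. It does not depend on the spin structure: changing that structure adds a trivial bundle with a spin structure pulled back from $\mathbb{RP}^\infty$, where $q$ is detected by $w_4=0$.

Consequently $2q(\xi;l)=p_1(\xi)-l^2$, and $q(\xi;l)$ reduces to $w_4(\xi)$. A complex bundle $E$ has

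$$q(E;c_1)=-c_2,\qquad p_2(E)=c_2^2-2c_1c_3+2c_4 .$$

We also use Wu's formula $\mathrm{Sq}^2w_4=w_2w_4+w_6$.

**(F3) Four-manifolds** [K]. Let $X$ be a closed oriented smooth 4-manifold with signature $\sigma$. Then $p_1[X]=3\sigma$. Any integral lift $k$ of $w_2(X)$ satisfies $k^2[X]\equiv\sigma\pmod8$ (van der Blij). If $X$ is spin, then $16\mid\sigma$ (Rokhlin). Hence

$$24\mid (p_1-3k^2)[X],\qquad\text{and}\qquad 48\mid p_1[X]\ \text{ if $X$ is spin}.$$

We apply this to the zero set $X$ of a transverse section of an oriented 8-plane bundle $V$ over a closed oriented 12-manifold $P$. In that situation $TX\oplus V|_X\cong TP|_X$ and $\int_Xx=\int_Px\,e(V)$.

**(F4) Spin bordism** [T, Lemma 2.3.2]. The groups $\Omega_j^{\rm Spin}$ for $j=0,1,2,3$ are $\mathbb Z,\mathbb F_2,\mathbb F_2,0$. In the Atiyah–Hirzebruch spectral sequence

$$E^2_{i,j}=H_i(Y;\Omega_j^{\rm Spin})\Rightarrow\Omega^{\rm Spin}_{i+j}(Y),$$

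the differential $d_2$ on row $j=1$ is the dual of $\mathrm{Sq}^2$. On row $j=0$ it is reduction mod 2 followed by that dual.

**Connected sums.** Given bundles over $M$ and $S^8$ with the same connected structure group, their *connected sum* is the pullback along the pinch map $M\to M\vee S^8$. This operation preserves characteristic classes of degree less than 8 and adds those of degree 8. Two bundles that are isomorphic outside a disc differ by a connected sum.

## 4. Comparing real bundles

**Lemma 1.** *Let $\xi,\xi'$ be oriented 8-plane bundles over $M$ with $w_2(\xi)=w_2(\xi')=\bar l$ and $q(\xi;l)=q(\xi';l)$. Then*

$$p_2(\xi)\equiv p_2(\xi')\pmod6 .$$

*If their classes $p_2$ and $e$ agree, then $\xi\cong\xi'$.*

*Proof.* The complement of an open disc in $M$ has the homotopy type of a complex of dimension at most 7. The stable spin bundle $\xi-\xi'$ has $q=0$, so it is trivial there by (F1). Since their rank exceeds 7, the bundles $\xi$ and $\xi'$ are isomorphic there.

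Thus $\xi$ is the connected sum of $\xi'$ with a bundle $\beta$ over $S^8$. By (F1), $p_2(\beta)=c_4(\beta\otimes\mathbb C)$ is divisible by 6, and $\beta$ is trivial if $p_2(\beta)=e(\beta)=0$. ∎

## 5. Complex bundles

**Proposition 2.** *A complex 4-plane bundle over $M$ with Chern classes $l,u,v,n$ exists if and only if*

$$\mathrm{Sq}^2\bar u=\bar l\bar u+\bar v,\qquad n\equiv I(l,u,v)\pmod6 .$$

*The first condition implies that $I(l,u,v)$ is an integer.*

*Proof.* Let $E$ be such a bundle. The first condition is Wu's formula. For the second, let $h$ be the hyperplane class of $\mathbb{CP}^2$, and consider $V=E\otimes\mathcal O(1)$ over $P=M\times\mathbb{CP}^2$. It has

$$e(V)=n+vh+uh^2,\qquad c_1(V)=l+4h,\qquad p_1(V)=l^2-2u+2lh+4h^2 .$$

Let $X$ be the zero set of a transverse section. Then $p_1(X)$ is the restriction of $p+3h^2-p_1(V)$, and $k=c+l-h$ restricts to a lift of $w_2(X)$. Therefore

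$$
\begin{aligned}
(p_1-3k^2)[X]
&=\int_P\Big(p+2u-l^2-3(c+l)^2+(4l+6c)h-4h^2\Big)(n+vh+uh^2)\\
&=4\big(I(l,u,v)-n\big).
\end{aligned}
$$

By (F3) this is divisible by 24, which proves the congruence.

Conversely, assume the first condition. Then $(l,u,v)$ lifts to the homotopy fibre $F$ of

$$\mathrm{Sq}^2\bar\iota_4+\bar\iota_2\bar\iota_4+\bar\iota_6:\ K(\mathbb Z,2)\times K(\mathbb Z,4)\times K(\mathbb Z,6)\longrightarrow K(\mathbb F_2,6).$$

The nonzero homotopy groups of $F$ are $\pi_2=\mathbb Z$, $\pi_4=\mathbb Z$ and $\pi_6=2\mathbb Z$. By Wu's formula, $(c_1,c_2,c_3)$ lifts to a map $BU(4)\to F$. By (F1), this map is bijective on $\pi_i$ for $i\le7$ and surjective on $\pi_8$. Hence $M\to F$ lifts to $BU(4)$, giving a bundle with first three Chern classes $l,u,v$.

By the first half of the proof, $I(l,u,v)$ is an integer congruent to its $c_4$ mod 6. Connected sums change $c_4$ by any multiple of 6. ∎

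**Proof of (A).** Necessity follows from (F2), Proposition 2 and $e=c_4$.

Assume the three conditions, and write $I=I(l,-q,v)$. Wu's formula gives $\mathrm{Sq}^2\bar q=\bar l\bar q+\bar v$. So there is a bundle $E_0$ with Chern classes $l,-q,v,I$. By Lemma 1, the number

$$p_2-p_2(E_0)=2(e-I)$$

is divisible by 6. Together with $e\equiv I\pmod2$, this gives $e\equiv I\pmod6$. Proposition 2 now provides $E$ with Chern classes $l,-q,v,e$, and Lemma 1 shows that $E\cong\xi$. ∎

**Proof of (B).** We compute the classes of $\mathfrak{su}(E)$ universally, on the maximal torus of $U(3)$. If $x_1,x_2,x_3$ are the Chern roots, then $\mathfrak{su}(E)$ is the sum of $\mathbb R^2$ and three line bundles with classes $s=x_1-x_2$, $t=x_2-x_3$ and $s+t$. It therefore has

$$w_2=0,\qquad e=0,\qquad q=s^2+st+t^2=l^2-3u,\qquad p_2=q^2 .$$

By Lemma 1, $\xi\cong\mathfrak{su}(E)$ exactly when $\xi$ has these classes.

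A complex 4-plane bundle over $M$ splits off a trivial line exactly when $c_4=0$. So $E$ exists exactly when $\mathrm{Sq}^2\bar u=\bar l\bar u+\bar v$ and $I(l,u,v)\equiv0\pmod6$. Finally, if $q(\xi)=l^2-3u$, then $w_6=\mathrm{Sq}^2w_4=\mathrm{Sq}^2\bar u$. This gives the stated conditions. ∎

## 6. Quaternionic bundles

From now on, ranks of $\mathbb H_\lambda$-bundles are quaternionic ranks, and $\mathrm{Hom}$ and $\mathrm{End}$ are taken over $\mathbb H_\lambda$. A rank 2 bundle has *type $(a,n)$* if $c_2=l^2+a$ and $c_4=n$. If $\mu$ has rank 1, we orient the real bundle $\mathrm{Hom}(\mu,\zeta)$ fibrewise by evaluation at any nonzero vector of $\mu$.

**Lemma 3.** *Over any base, let $\mu,\mu'$ be $\mathbb H_\lambda$-line bundles with second Chern classes $b,b'$, and let $\zeta$ have type $(a,n)$.*

1. *We have $c_1(\mu)=l$, $c_1(\zeta)=2l$ and $c_3(\zeta)=la$. The bundle $\mu\oplus\mu'$ has type $(b+b',bb')$.*
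2. *The bundle $\eta=\mathrm{Hom}(\mu,\mu')$ has $w_2=\bar l$, $q(\eta;l)=-b-b'$ and $p_2=(b'-b)^2$.*
3. *The bundle $\mathrm{Hom}(\mu,\zeta)$ has*

$$w_2=0,\qquad q=l^2-a-2b,\qquad e=n-ab+b^2,\qquad p_2=q^2+2e .$$

*Proof.* Allow $\zeta$ to have rank $r=1$ or $2$. The triple $(\lambda,\mu,\zeta)$ has structure group

$$G=(U(1)\times Sp(1)\times Sp(r))/\{\pm(1,1,1)\},$$

where $(z,h,g)$ acts by $z^2$, by $x\mapsto hxz$ and by $x\mapsto gxz$, respectively. The space $BG$ fibres over $\mathbb{CP}^\infty$ with fibre $BSp(1)\times BSp(r)$. So its cohomology is torsion-free, and its degree 2 cohomology comes from $\mathbb{CP}^\infty$.

We may therefore compute $w_2$ on the free modules over $\mathbb{CP}^\infty$. There $\mathrm{Hom}(\mathbb H_\lambda,\mathbb H_\lambda^r)=\mathbb H_\lambda^r$ has $w_2=r\bar l$.

The other identities may be checked rationally on a maximal torus. The Chern roots of $\mu$ are $l/2\pm y$, and those of $\zeta$ are $l/2\pm x_i$. Thus $b=l^2/4-y^2$ and

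$$c(\zeta)=\prod_i(1+l+a_i),\qquad a_i=l^2/4-x_i^2 .$$

This proves (1). The bundle $\mathrm{Hom}(\mu,\zeta)$ is a sum of oriented planes with Euler classes $y\pm x_i$. Put

$$s_i=y^2+x_i^2=l^2/2-a_i-b,\qquad d_i=y^2-x_i^2=a_i-b .$$

Its Euler class is $\prod d_i$, and its total Pontryagin class is $\prod(1+2s_i+d_i^2)$. This gives (2) and (3). For the last identity, use $d_1-d_2=s_2-s_1$ to obtain

$$p_2=d_1^2+d_2^2+4s_1s_2=(s_1+s_2)^2+2d_1d_2 .\qquad∎$$

Assume henceforth that $\bar l=w_2(M)$. This is the second Wu class of $M$. For $y\in H^2(M;\mathbb F_2)$, the Cartan formula gives $\bar l\,y\bar a=\mathrm{Sq}^2(y\bar a)=y^2\bar a+y\,\mathrm{Sq}^2\bar a$. In other words,

$$y\cdot Da=y^2\bar a. \tag{1}$$

**Lemma 4.** *If $Da=0$, the Poincaré dual $z$ of $a$ equals $f_*[X]$ for some closed spin 4-manifold $X$ and some map $f:X\to M$.*

*Proof.* We show that $z\in E^2_{4,0}$ survives in the spectral sequence (F4). By (1), $\langle y^2,z\rangle=0$ for every $y\in H^2(M;\mathbb F_2)$. Hence $d_2z=0$.

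Since $\mathrm{Sq}^2$ vanishes in degree 1, we have $E^3_{1,2}=H_1(Y;\mathbb F_2)$ for every space $Y$. Regard any class $x\in H^1(M;\mathbb F_2)$ as a map $M\to\mathbb{RP}^\infty$. Then

$$x_*d_3z=d_3x_*z=0,\qquad\text{because }H_4(\mathbb{RP}^\infty;\mathbb Z)=0 .$$

So $\langle x,d_3z\rangle=0$ for all $x$, and $d_3z=0$. The last differential $d_4$ vanishes because $\Omega_3^{\rm Spin}=0$. ∎

I claim no novelty for this bordism fact. See [BM] for a detailed study of 4-dimensional spin bordism.

**Proof of (C).**

*Necessity.* Let $\zeta$ have type $(a,n)$. Wu's formula and Lemma 3(1) give $Da=0$.

Let $P\to M$ be the bundle of quaternionic lines in $\mathbb H_\lambda^2$. It is the fibrewise one-point compactification of $\mathbb H_\lambda$, that is, the sphere bundle of $\mathbb R^3\oplus\lambda$. Thus $TP$ is stably $TM\oplus\lambda$. It follows that $P$ is spin and $p_1(P)=p+l^2$.

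Let $L$ be the tautological line bundle on $P$, and put $t=c_2(L)$. This class generates $H^4$ of each fibre, and we orient the fibres by it. Applying Lemma 3(1) to $L\oplus L^\perp=\mathbb H_\lambda^2$ gives $t^2=0$.

By Lemma 3(3), the bundle $V=\mathrm{Hom}(L,\zeta)$ is spin, with $p_1(V)=2(l^2-a-2t)$ and $e(V)=n-at$. The zero set $X$ of a transverse section is therefore a spin 4-manifold, and

$$p_1[X]=\int_P(p-l^2+2a+4t)(n-at)=4\big(n-R(a)\big).$$

By (F3) this is divisible by 48. Hence $n\equiv R(a)\pmod{12}$.

*Sufficiency.* Suppose $Da=0$, and take $f:X\to M$ from Lemma 4. By general position, we may assume that $f$ is an immersion which is injective apart from finitely many double points. Choose a finite set $S\subset M$ that contains the double points and meets the image of every component of $X$.

Then $N=f(X)\setminus S$ is a properly embedded spin submanifold of $M\setminus S$, dual to the restriction of $a$. It has no compact component, so it has the homotopy type of a complex of dimension at most 3. Over such a complex, oriented 4-plane bundles are classified by $w_2$, because $\pi_3BSO(4)=0$. The normal bundle of $N$ has $w_2=\bar l|_N$. It is therefore isomorphic to $\mathbb H_\lambda|_N$ as an oriented bundle.

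On a tubular neighbourhood $U$ of $N$, the normal coordinate now gives a section $s$ of $\mathbb H_\lambda|_U$ that vanishes transversely, exactly along $N$. Glue $\mathbb H_\lambda|_{M\setminus(S\cup N)}$ to $\mathbb H_\lambda|_U$ by left multiplication by $s$. This produces an $\mathbb H_\lambda$-line bundle $\mu$ over $M\setminus S$. The sections $1$ and $s$ combine to a transverse section of $\mu$ with oriented zero set $N$. Hence

$$c_2(\mu)=e(\mu)=a|_{M\setminus S}.$$

Remove small open discs around the points of $S$, and trivialize $\lambda$ on their closures. Since $\pi_7BSp(2)=0$, the bundle $\mu\oplus\mathbb H_\lambda$ extends from the complement over these discs. Removing the discs does not change $H^4$, so the extension has type $(a,n_0)$ for some $n_0$. By necessity, $R(a)$ is an integer congruent to $n_0$ mod 12.

It remains to change $n_0$ by an arbitrary multiple $12k$. Take a complex bundle $F$ over $S^8$ with $c_4=6k$. The quaternionic bundle $F\otimes_{\mathbb C}\mathbb H\cong F\oplus F^*$ has $c_4=12k$. For dimension reasons it is the sum of a rank 2 bundle and a trivial bundle. Connected sum with this rank 2 bundle makes the required change.

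*Line bundles.* If $\mu$ is a line bundle with $c_2=b$, then $\mu\oplus\mathbb H_\lambda$ has type $(b,0)$. Conversely, a bundle of type $(b,0)$ has zero Euler class. It therefore has a nowhere zero section and splits off $\mathbb H_\lambda$. ∎

## 7. Proofs of (D) and (E)

The definition of $R$ gives

$$R(a+b)=R(a)+R(b)+ab. \tag{2}$$

**Proof of (D).** Since $\mathrm{Spin}^c(3)=Sp(1)\times_{\pm1}U(1)$, the algebras $\mathbb H_\alpha$ with $w_2(\alpha)=\bar l$ are exactly the algebras $\mathrm{End}(\mu)$, with $\mu$ an $\mathbb H_\lambda$-line bundle. If $b=c_2(\mu)$, then $q(\alpha;l)=-2b$ by Lemma 3(2). So (C), with $b=-u$, shows that the conditions on $u$ are sufficient for $\alpha$ to exist.

Conversely, suppose $-2b=2u$. Torsion does not affect $R$, so $R(-u)=R(b)\equiv0\pmod{12}$. Also $\bar u+\bar b=\mathrm{Sq}^1x$ for some $x\in H^3(M;\mathbb F_2)$. By (1) and the orientability of $M$,

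$$y\cdot D(u+b)=y^2\,\mathrm{Sq}^1x=\mathrm{Sq}^1(y^2x)=0$$

for all $y\in H^2(M;\mathbb F_2)$. Hence $Du=Db=0$.

Now fix $\alpha$ and $\mu$. The right $\mathrm{End}(\mu)$-modules are exactly the bundles $\mathrm{Hom}(\mu,\zeta)$; the inverse construction is $\xi\mapsto\xi\otimes_{\mathrm{End}(\mu)}\mu$. By Lemmas 1 and 3, the bundle $\xi$ is such a module exactly when $w_2=0$, $p_2=q^2+2e$, and there is a bundle of type

$$a=l^2-q-2b,\qquad n=e+ab-b^2 .$$

Assume the first two conditions. By (C), the third says that $Da=0$ and $12\mid n-R(a)$. Wu's formula and (2) give

$$Da=w_6+\bar l(w_4+\bar l^2),$$

$$n-R(a)=e-R(a-b)-R(b)\equiv e-R(l^2-q+3u)\pmod{12}.$$

It remains to show that divisibility by 3 is automatic when $Da=0$. Choose $\zeta_0$ of type $(a,R(a))$. Then $\mathrm{Hom}(\mu,\zeta_0)$ has the same $w_2$ and $q$ as $\xi$. By Lemma 1,

$$6\mid p_2-p_2(\mathrm{Hom}(\mu,\zeta_0))=2\big(n-R(a)\big).\qquad∎$$

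**Proof of (E).** We have $\mathrm{Spin}^c(4)=(U(1)\times Sp(1)\times Sp(1))/\{\pm(1,1,1)\}$. So a reduction with class $l$ is an isomorphism

$$\xi\cong\mathrm{Hom}(\mu_-,\mu_+)\oplus\mathbb R^4$$

for two $\mathbb H_\lambda$-line bundles $\mu_\pm$. By Lemmas 1 and 3 and part (C), one exists exactly when $e=0$ and there are classes $u_\pm$ with

$$q(\xi;l)=-u_+-u_-,\quad p_2=(u_+-u_-)^2,\quad Du_\pm=0,\quad R(u_\pm)\equiv0\pmod{12}.$$

Wu's formula gives $Du_++Du_-=w_6$, so we may replace $Du_-=0$ by $w_6=0$.

It remains to show that the conditions other than the congruences imply $3\mid R(u_+)+R(u_-)$. Put $a=u_++u_-$. We may take $c=-l$ in Proposition 2, and then $I(l,a,0)=R(a)$. Since $Da=0$, there is a complex bundle $E$ with Chern classes $l,a,0,R(a)$. By Lemma 1 and (2),

$$6\mid p_2(E)-p_2=a^2+2R(a)-(u_+-u_-)^2=2\big(R(u_+)+R(u_-)\big)+6u_+u_- .\qquad∎$$

## 8. Agreement with the formulas of [CCV]

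Their class $q_1$ is our $q$, and $2q(TM;c)=p-c^2$. Direct expansion gives the following.

- **Proposition 4.1.** Their $J$ is $I(l,-q,v)-lv$. Given $p_2-q^2=2(e-lv)$, their condition $\frac12(p_2-q^2)\equiv J\pmod2$ is the congruence in (A).
- **Proposition 6.2.** The expression in their congruence is $I(l,u,v)$, so this is (B).
- **Proposition 8.2.** Their $u$ is $l^2+a$ and their $K$ is $R(a)$, so this is (C). Their assertion about the complement of a disc follows too, since every rank 2 bundle extends over the disc.
- **Proposition 10.1.** The right side of their congruence is $R(l^2-q)$, so this is (D) with $u=0$.
- **Proposition 10.4.** Given $p_2=q^2+2e$, the expression in their last congruence is

$$\tfrac14\Big(4q^2-2p_2-qp-3l^2q+l^2p+l^4+u(20u+10l^2+2p)-12qu\Big)=R(l^2-q+3u)+R(-u)-e .$$

  Since $12\mid R(-u)$, this is (D).
- **Proposition 9.2.** This is (E) as stated.
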